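\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The best constant in Copson's inequality for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $0<p<1$, the best constant $C_p$ in Copson's inequality
$\sum_{n} \big( \frac1n \sum_{k\ge n} a_k \big)^p \ge C_p \sum_n a_n^p$
for nonnegative sequences.
The value $C_p=(p/(1-p))^p$ was obtained by Levin and Ste\v{c}kin for $p\le 1/3$ and by Gao for $p\le 0.346$.
We show that it is correct if and only if $p\le p_0$, where $p_0\in(0.351,0.352)$ is the only root of an explicit equation.
For $p>p_0$ we express $C_p$ through the root of a second equation of the same kind.
We also prove that $C_p$ is attained exactly when $p>p_0$, and we find all minimizers.
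\end{abstract}

\subjclass[2020]{Primary 26D15; Secondary 39A22, 47B37.}
\keywords{Copson's inequality, Hardy's inequality for series, best constants, minimizers.}

\maketitle

\section{Introduction}

For $1<p<\infty$, Hardy's inequality for series reads
\begin{equation}\label{Hardy}
 \sum_{n=1}^\infty \Big(\frac1n\sum_{k=1}^n a_k\Big)^p \le \Big(\frac{p}{p-1}\Big)^p\sum_{n=1}^\infty a_n^p ,
 \qquad a_n\ge0 .
\end{equation}
Its constant is sharp, is not attained, and agrees with the constant of the corresponding integral inequality.
We refer to the books \cite{HLP}, \cite{KMP} for the history of \eqref{Hardy} and its many extensions.

When $0<p<1$, the inequality is reversed and the partial sums have to be replaced by tails.
For integrals this case is completely understood. One has
\begin{equation}\label{integral}
 \int_0^\infty\Big(\frac1x\int_x^\infty f(t)\,dt\Big)^p dx\ge K_p\int_0^\infty f(x)^p\,dx,
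 \qquad K_p\equiv\Big(\frac{p}{1-p}\Big)^p,
\end{equation}
for $f\ge0$, and $K_p$ is sharp \cite[Theorem 337]{HLP}.
The version for series goes back to Copson \cite{Copson} and is Theorem 345 of \cite{HLP}:
\begin{equation}\label{Copson}
 \sum_{n=1}^\infty\Big(\frac{r_n}{n}\Big)^p\ge p^p\sum_{n=1}^\infty a_n^p,
 \qquad r_n\equiv\sum_{k=n}^\infty a_k .
\end{equation}
The sharp constant for \eqref{Copson} is not determined there. We denote it by
\begin{equation}\label{Cp}
 C_p=\inf\Big\{\frac{\sum_{n}(r_n/n)^p}{\sum_{n}a_n^p}\ \Big|\ a_n\ge0,\ 0<\sum_{n} a_n^p<\infty\Big\}.
\end{equation}

Two upper bounds are immediate.
For $a_n=n^{-h}$ with $h>1/p$ we have $(r_n/n)^p\le n^{-hp}\big((h-1)^{-p}+n^{-p}\big)$, and we may let $h\downarrow1/p$.
For the sequence $(1,t,0,0,\dots)$ the quotient in \eqref{Cp} is $((1+t)^p+(t/2)^p)/(1+t^p)$, and we may take $t>0$ small.
These two choices give
\begin{equation}\label{upper}
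 C_p\le K_p \quad\text{and}\quad C_p<1 .
\end{equation}
So, unlike in \eqref{Hardy}, the series and the integral have different constants when $p\ge1/2$.

In their supplement to the 1948 Russian edition of \cite{HLP}, Levin and Ste\v{c}kin \cite{LS} proved that $C_p=K_p$ for $0<p\le1/3$,
and they improved the constant $p^p$ for larger $p$.
Gao \cite{Gao} extended the equality $C_p=K_p$ to $p\le0.346$.
See \cite{Gao08}, \cite{GZ} for other proofs and weighted versions.
To our knowledge, $C_p$ has not been determined for any larger exponent,
nor has it been shown that the exponents with $C_p=K_p$ form an interval.
The known lower bounds come from H\"older's inequality with an auxiliary sequence, chosen so that the resulting estimates can be summed; compare the recurrent inequalities of Redheffer \cite{Redheffer}.
Each explicit choice of this sequence gives a sufficient condition for a constant to be admissible.

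Our aim is to find $C_p$ for all $0<p<1$ and to decide when it is attained.
The two bounds in \eqref{upper} reflect two competing behaviors of minimizing sequences.
They may escape to infinity, where only the constant of \eqref{integral} is seen, or they may keep their mass on the first few terms.
We prove that the change from the first behavior to the second takes place at a single exponent
\[
 p_0\in(0.351,\,0.352),
\]
so that $C_p=K_p$ if and only if $p\le p_0$ (Theorem \ref{thm-threshold}).
For every $p$ we have
\[
 C_p=\frac{(h_p-1)^{1-p}}{(1-p)\,h_p},
\]
where $h_p=1/p$ for $p\le p_0$, and $h_p>1/p$ is the only root of an explicit equation for $p>p_0$ (Theorem \ref{thm-formula}).
A minimizer exists exactly when $p>p_0$. It is unique up to a factor and decays like $n^{-h_p}$ (Theorem \ref{thm-minimizer}).
This resembles the results of Marcus, Mizel and Pinchover \cite{MMP} and Marcus and Shafrir \cite{MS} on Hardy's inequality in smooth bounded domains,
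where a minimizer exists precisely when the best constant is below that of the half-space.

We do not obtain elementary closed forms for $p_0$ and $h_p$.
Their defining equations involve an infinite composition of elementary functions, for which we give an explicit error bound.
Thus both can be computed to any accuracy; for instance, $0.9035<C_{1/2}<0.9043$.

Instead of choosing an auxiliary sequence, we work with the smallest possible one, which solves a nonlinear recurrence.
The use of such a recurrence to compute a best constant is classical; see de Bruijn \cite{deBruijn} for finite sections of Carleman's inequality.
What is new here is that we write the recurrence as a condition on the integral of $(n/s)^p$ over an interval.
In this form, convexity yields two-sided bounds for the smallest solution and a comparison between different exponents.

The paper is arranged as follows.
In \S2 we construct the smallest solution and prove the formula for $C_p$.
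In \S3 we compare different exponents and obtain the threshold $p_0$.
Minimizers are treated in \S4.
In \S5 we describe $C_p$ as $p\downarrow p_0$ and as $p\uparrow1$.
The Appendix contains the estimates which locate $p_0$.

We close with our notation. Throughout, $0<p<1$, and $h\ge1/p$ is a parameter. We write
\[
 q=1-p,\qquad \nu=h-1,\qquad \kappa(h)=\frac{\nu^q}{qh},\qquad t_+=\max\{t,0\}.
\]
Since
\begin{equation}\label{kappa}
 \kappa'(h)=-\kappa(h)\,\frac{ph-1}{h(h-1)},
\end{equation}
the function $\kappa$ decreases strictly on $[1/p,\infty)$ from $\kappa(1/p)=K_p$ to $0$.
The letter $r_n$ always stands for the tail defined in \eqref{Copson}.

\section{Copson's inequality for general exponents}

This section gives the value of $C_p$. For $n\ge1$ and $x,y\ge0$, define
\[
 T_n(y)=\big((y+\nu)^q-qh\,n^{-p}\big)_+^{1/q},\qquad
 I_n(x,y)=\int_x^y\Big(\frac ns\Big)^p ds=\frac{n^p}{q}\,(y^q-x^q).
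\]
We have $0\le T_n(y)<y+\nu$ and $T_n'(y)=(T_n(y)/(y+\nu))^p$.
Hence $T_n$ is nondecreasing and $1$-Lipschitz, and it is strictly increasing where it is positive. Moreover,
\begin{equation}\label{equiv}
 x\ge T_n(y)\iff I_n(x,y+\nu)\le h,
\end{equation}
and $I_n(T_n(y),y+\nu)=h$ whenever $T_n(y)>0$.
By the convexity of $s^{-p}$,
\begin{equation}\label{midpoint}
 I_n(x,y)\ge (y-x)\Big(\frac{2n}{x+y}\Big)^p\qquad\text{for } 0\le x<y .
\end{equation}
We call a nonnegative sequence $(x_n)_{n\ge1}$ a {\it supersolution} for $(p,h)$ if $x_n\ge T_n(x_{n+1})$ for all $n\ge1$.

\begin{proposition}\label{prop-L}
Let $h\ge1/p$. There is a smallest supersolution $L_n=L_n(p,h)$. It satisfies $L_n=T_n(L_{n+1})$ and
\begin{equation}\label{bounds}
 n-\frac h2\ \le\ L_n\ \le\ \frac{h}{e^{h/n}-1}\ \le\ n-\frac h2+\frac{h^2}{12n}
\end{equation}
for all $n\ge1$. For every integer $M>\max\{n,h/2\}$,
\begin{equation}\label{error}
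 0\le L_n-T_n\circ T_{n+1}\circ\dots\circ T_{M-1}\Big(M-\frac h2\Big)\le\frac{h^2}{12M}.
\end{equation}
In particular, $L_n$ is a continuous function of $(p,h)$.
\end{proposition}

\begin{proof}
First we check that $x_n=h/(e^{h/n}-1)$ is a supersolution.
We have $\int_{x_n}^{x_n+h}(n/s)\,ds=h$, so H\"older's inequality gives $I_n(x_n,x_n+h)\le h$.
The derivative of $t\mapsto h/(e^{h/t}-1)$ is $(u/\sinh u)^2\le1$, where $u=h/(2t)$.
Hence $x_{n+1}+\nu\le x_n+h$, and \eqref{equiv} applies.
The last inequality in \eqref{bounds} follows from $u\coth u\le1+u^2/3$.

For $M\ge1$, put
\begin{equation}\label{LM}
 L^M_{M+1}=0,\qquad L^M_n=T_n(L^M_{n+1})\quad(1\le n\le M).
\end{equation}
Since the maps $T_n$ are monotone, $L_n^M$ is nondecreasing in $M$ and lies below every supersolution.
Thus $L_n=\lim_{M\to\infty}L_n^M$ exists, satisfies $L_n=T_n(L_{n+1})$, and is the smallest supersolution.

It remains to prove the lower bound in \eqref{bounds}. Write
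\begin{equation}\label{eU}
 e_k=L_k-k+\frac h2,\qquad U_k=L_{k+1}+\nu=k+\frac h2+e_{k+1}.
\end{equation}
Then $L_k<U_k$ and $I_k(L_k,U_k)\le h$.
Suppose that $e_n<0$ for some $n$.
If $e_{n+1}\ge e_n$, then $U_n\ge L_n+h$, and \eqref{midpoint} gives
\[
 I_n(L_n,U_n)\ge I_n(L_n,L_n+h)\ge h\Big(\frac{n}{n+e_n}\Big)^p>h,
\]
which is impossible. So $e_{n+1}<e_n$, and by induction $e_k<0$ for all $k\ge n$.

For $k\ge n$, the interval $[L_k,U_k]$ has length $h+e_{k+1}-e_k$ and midpoint $k(1-t_k)$, where
\[
 t_k=-\frac{e_k+e_{k+1}}{2k}\in(0,1).
\]
By \eqref{midpoint}, the binomial series and $ph\ge1$,
\[
 e_{k+1}-e_k\le h\big((1-t_k)^p-1\big)\le-t_k-\frac q2\,t_k^2 .
\]
Put $f_k=-e_k/(k-\frac12)>0$. Then $e_{k+1}-e_k+t_k=-\frac{k^2-1/4}{k}(f_{k+1}-f_k)$, and therefore
\[
 f_{k+1}-f_k\ge\frac{q\,t_k^2}{2k}.
\]
So $f_k$ is increasing. As $t_k$ is a convex combination of $f_k$ and $f_{k+1}$, we have $f_n\le f_k\le t_k<1$.
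But then $f_{k+1}-f_k\ge qf_n^2/(2k)$, and $f_k\to\infty$. This contradiction proves \eqref{bounds}.

Finally, \eqref{error} follows from \eqref{bounds} for $L_M$, because the maps $T_k$ are nondecreasing and $1$-Lipschitz.
It shows that $L_n$ is a locally uniform limit of continuous functions of $(p,h)$.
\end{proof}

Now we define
\begin{equation}\label{Phi}
 \Phi(p,h)=\frac{(L_2(p,h)+h-1)^{q}}{qh}=\frac1h\,I_1(0,L_2+\nu).
\end{equation}
By \eqref{equiv}, $\Phi(p,h)\le1$ if and only if $L_1(p,h)=0$.

\begin{theorem}\label{thm-formula}
Let $0<p<1$. The function $h\mapsto\Phi(p,h)$ is continuous and strictly decreasing on $[1/p,\infty)$, and it tends to $0$.
Put $h_p=1/p$ if $\Phi(p,1/p)\le1$. Otherwise, let $h_p>1/p$ be the only root of $\Phi(p,h)=1$. Then
\[
 C_p=\frac{(h_p-1)^{1-p}}{(1-p)\,h_p}.
\]
\end{theorem}

\begin{proof}
For $z\ge0$,
\[
 \frac{T_n(\nu z)}{\nu}=\Big((1+z)^q-\frac{n^{-p}}{\kappa(h)}\Big)_+^{1/q}.
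\]
The right-hand side is nondecreasing in $z$ and nonincreasing in $h$.
Hence $L_n^M/\nu$, and with it $L_n/\nu$, is nonincreasing in $h$.
It follows that
\begin{equation}\label{Phi2}
 \Phi(p,h)=\kappa(h)\,(1+L_2/\nu)^q
\end{equation}
is strictly decreasing. It is continuous by Proposition \ref{prop-L}, and it tends to $0$ because $L_2\le2$ by \eqref{bounds}.

We claim that, for $h\ge1/p$,
\begin{equation}\label{criterion}
 C_p\ge\kappa(h)\iff L_1(p,h)=0 .
\end{equation}
Given a sequence $(a_n)$ as in \eqref{Cp}, put
\begin{align*}
 D_n&=(L_{n+1}+\nu)^q\,r_n^p-\nu^qa_n^p-L_{n+1}^q\,r_{n+1}^p,\\
 E_n&=\big(L_n^q+qh\,n^{-p}-(L_{n+1}+\nu)^q\big)\,r_n^p .
\end{align*}
Since $r_n=a_n+r_{n+1}$, H\"older's inequality gives $D_n\ge0$.
Equality holds if and only if $a_nL_{n+1}=\nu\,r_{n+1}$, that is,
\begin{equation}\label{ratio}
 r_{n+1}=\frac{L_{n+1}}{L_{n+1}+\nu}\,r_n .
\end{equation}
Also $E_n\ge0$, with equality if $L_n>0$ or $r_n=0$. Summing, we obtain
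\begin{equation}\label{identity}
 qh\sum_{n=1}^M\Big(\frac{r_n}{n}\Big)^p-\nu^q\sum_{n=1}^Ma_n^p
 =\sum_{n=1}^M(D_n+E_n)+L_{M+1}^q\,r_{M+1}^p-L_1^q\,r_1^p .
\end{equation}
If $L_1=0$, the right-hand side is nonnegative for every $M$, so $C_p\ge\kappa(h)$.

Suppose that $L_1>0$. Then $L_1^M>0$ for some $M$.
Everything said about $D_n$ and $E_n$ for $n\le M$, including \eqref{identity}, remains true with $L^M$ in place of $L$.
Let $r_1=1$, define $r_2,\dots,r_{M+1}$ by \eqref{ratio} with $L^M$ in place of $L$, and note that $r_{M+1}=0$.
Put $a_n=r_n-r_{n+1}$ for $n\le M$ and $a_n=0$ for $n>M$.
Then $D_n=0$ for $n\le M$.
Also $E_n=0$, because $L^M_1>0$, and because $L^M_n=0$ forces $r_n=0$ when $n\ge2$.
So the left-hand side of \eqref{identity} equals $-(L_1^M)^q<0$, and $C_p<\kappa(h)$. This proves \eqref{criterion}.

By \eqref{criterion}, $C_p\ge\kappa(h_p)$.
If $h_p=1/p$, the opposite inequality is contained in \eqref{upper}.
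If $h_p>1/p$, then $C_p<\kappa(h)$ for all $h\in[1/p,h_p)$, and we let $h\uparrow h_p$.
\end{proof}

The sign of $\Phi-1$ is conveniently found by running the recurrence forwards. Put
\begin{equation}\label{forward}
 \xi_1=0,\qquad \xi_{n+1}=\big(\xi_n^q+qh\,n^{-p}\big)^{1/q}-\nu,
\end{equation}
and suppose that $\xi_2,\dots,\xi_m$ are positive.
Then $(\xi_2+\nu)^q=qh$, and $\xi_n=T_n(\xi_{n+1})$ for $2\le n<m$.
Since $T_n$ is strictly increasing where it is positive,
\begin{equation}\label{sign}
 \Phi(p,h)-1 \ \text{ has the same sign as }\ L_m-\xi_m .
\end{equation}

\begin{remark}
Let $p=1/2$.
For $h=3.49$ we find $\xi_7=5.225\ldots$, while $L_7\ge5.255$ by \eqref{bounds}.
For $h=3.5$ we find $\xi_9=7.384\ldots$, while $L_9<7.364$.
Hence $3.49<h_{1/2}<3.5$, and $0.9035<C_{1/2}<0.9043$.
\end{remark}

\section{Copson's inequality for small exponents}

Here we find all exponents for which the series and the integral have the same constant.
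The main step is the following comparison.

\begin{proposition}\label{prop-comparison}
Let $h\ge1/p$, $0<p'\le p$ and $h'\ge\max\{h,1/p'\}$. Then
\[
 L_n(p',h')\le L_n(p,h)\qquad\text{for all } n\ge1 .
\]
If moreover $\Phi(p,h)\le1$ and $h'>h$, then $\Phi(p',h')<1$.
\end{proposition}

\begin{proof}
Write $L_n=L_n(p,h)$, and let $e_n$ and $U_n$ be as in \eqref{eU}. We first show that
\begin{equation}\label{length}
 U_n-L_n\le h\qquad\text{for all } n\ge1 .
\end{equation}
Suppose that $U_n-L_n>h$ for some $n$. This means that $L_{n+1}>L_n+1$, and it implies $I_n(L_n,L_n+h)<h$.
By convexity,
\[
 \Big(\frac{s+1}{n+1}\Big)^{-p}\le\frac{n}{n+1}\Big(\frac sn\Big)^{-p}+\frac1{n+1}.
\]
Integrating this over $[L_n,L_n+h]$, we get
\[
 I_{n+1}(L_{n+1},L_{n+1}+h)\le I_{n+1}(L_n+1,L_n+1+h)<h .
\]
On the other hand, $I_{n+1}(L_{n+1},U_{n+1})=h$, since $L_{n+1}>0$.
Hence $U_{n+1}-L_{n+1}>h$.
By induction, $L_{k+1}>L_k+1$ for all $k\ge n$, so $e_k$ is strictly increasing for $k\ge n$.
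This contradicts \eqref{bounds}, by which $e_k\ge0$ and $e_k\to0$. Thus \eqref{length} holds.

By H\"older's inequality and \eqref{length},
\[
 \int_{L_n}^{U_n}\Big(\frac ns\Big)^{p'}ds\le(U_n-L_n)^{1-p'/p}\,I_n(L_n,U_n)^{p'/p}\le h .
\]
By \eqref{bounds} we have $U_n>n$, so the integrand is less than $1$ for $s\ge U_n$.
Since $L_{n+1}+h'-1=U_n+h'-h$, we conclude that
\begin{equation}\label{new}
 \int_{L_n}^{L_{n+1}+h'-1}\Big(\frac ns\Big)^{p'}ds\le h+(h'-h)=h',
\end{equation}
with strict inequality if $h'>h$.
By \eqref{equiv}, $(L_n)$ is a supersolution for $(p',h')$, and the first assertion follows.
If $\Phi(p,h)\le1$, then $L_1=0$.
The second assertion now follows from \eqref{Phi}, from $L_2(p',h')\le L_2$, and from \eqref{new} with $n=1$.
\end{proof}

\begin{theorem}\label{thm-threshold}
The equation $\Phi(p,1/p)=1$ has exactly one root $p_0$ in $(0,1)$, and $0.351<p_0<0.352$. We have
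\[
 C_p=\Big(\frac p{1-p}\Big)^p\ \text{ for } 0<p\le p_0,\qquad
 C_p<\Big(\frac p{1-p}\Big)^p\ \text{ for } p_0<p<1 .
\]
\end{theorem}

\begin{proof}
The function $\varphi(p)=\Phi(p,1/p)$ is continuous.
In the Appendix we prove that
\begin{equation}\label{numerical}
 \varphi(0.351)<1<\varphi(0.352).
\end{equation}
So $\varphi(p_0)=1$ for some $p_0\in(0.351,0.352)$.
By Proposition \ref{prop-comparison} with $h=1/p$ and $h'=1/p'$, the inequality $\varphi(p)\le1$ implies $\varphi(p')<1$ for all $p'<p$.
Hence $\varphi<1$ on $(0,p_0)$ and $\varphi>1$ on $(p_0,1)$.
Thus $h_p=1/p$ exactly when $p\le p_0$, and Theorem \ref{thm-formula} completes the proof.
\end{proof}

\begin{remark}
The constant $K_p$ can be kept for all $p$ by enlarging the first term on the left of \eqref{Copson}; cf.\ \cite[Theorem 338]{HLP}.
The smallest $\theta$ such that
\[
 \theta\,r_1^p+\sum_{n=2}^\infty\Big(\frac{r_n}n\Big)^p\ge K_p\sum_{n=1}^\infty a_n^p
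\]
for all nonnegative sequences is $\theta=\Phi(p,1/p)$.
To see that this value is admissible, take $h=1/p$ and subtract $E_1$ from both sides of \eqref{identity}.
The finitely supported sequences in the proof of Theorem \ref{thm-formula} show, as $M\to\infty$, that no smaller value is.
\end{remark}

\section{Existence and nonexistence of a minimizer}

We now show that the infimum \eqref{Cp} is attained exactly when it is smaller than $K_p$.
In particular, there is no minimizer at the threshold itself.

\begin{theorem}\label{thm-minimizer}
If $0<p\le p_0$, then $C_p$ is not attained.
If $p_0<p<1$, then $C_p$ is attained, and the minimizers are the positive multiples of
\begin{equation}\label{minimizer}
 a_n=\frac{\nu}{L_{n+1}+\nu}\prod_{k=2}^n\frac{L_k}{L_k+\nu},
 \qquad\text{where } L_k=L_k(p,h_p),\ \nu=h_p-1 .
\end{equation}
All terms of this sequence are positive, and $n^{h_p}a_n$ has a finite positive limit.
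\end{theorem}

\begin{proof}
We take $h=h_p$ throughout, so that $L_1=0$ and $C_p=\kappa(h)$.

We begin with some consequences of the equality $\Phi(p,h)=1$, assuming that it holds.
By \eqref{Phi2} and $C_p<1$, we have $L_2>0$.
If $L_n=0$ for some $n\ge3$, then
\[
 \nu^q\le(L_{n+1}+\nu)^q\le qh\,n^{-p}\le qh\,(n-1)^{-p},
\]
so $L_{n-1}=T_{n-1}(0)=0$, and finally $L_2=0$. Hence $L_n>0$ for all $n\ge2$.

Define $r_n>0$ by $r_1=1$ and \eqref{ratio}.
By \eqref{bounds}, $\log(r_{n+1}/r_n)=-\nu/n+O(n^{-2})$, so $n^\nu r_n\to A$ for some $A\in(0,\infty)$.
Thus the $r_n$ are the tails of the sequence $a_n=r_n-r_{n+1}$, which is \eqref{minimizer}, and
\begin{equation}\label{decay}
 a_n\sim A\nu\,n^{-h},\qquad L_n^q\,r_n^p\sim A^p\,n^{1-ph}\qquad(n\to\infty).
\end{equation}
For this sequence $D_n=0$ for all $n$.
Also $E_n=0$ for $n\ge2$ because $L_n>0$, and $E_1=0$ because $\Phi(p,h)=1$.

Let $p>p_0$. Then $\Phi(p,h)=1$ and $ph>1$.
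By \eqref{decay}, $\sum a_n^p<\infty$, and the right-hand side of \eqref{identity} tends to $0$.
So \eqref{minimizer} is a minimizer.

Conversely, let $p\in(0,1)$ be arbitrary, and let $(a_n)$ be a minimizer with $r_1=1$.
The left-hand side of \eqref{identity} tends to $0$, and all terms on the right are nonnegative.
Hence $D_n=E_n=0$ for all $n$, and $L_n^qr_n^p\to0$.
From $E_1=0$ we get $\Phi(p,h)=1$.
From $D_n=0$ we get \eqref{ratio}, so $(a_n)$ is the sequence \eqref{minimizer}.
Now \eqref{decay} and $L_n^qr_n^p\to0$ give $ph>1$, that is, $p>p_0$.
\end{proof}

\section{The best constant near $p=p_0$ and near $p=1$}

In this last section we describe $C_p$ at both ends of the interval $(p_0,1)$.
It separates from $K_p$ quadratically.
Near $p=1$ it is exponentially close to $1$, whereas Copson's constant satisfies $1-p^p\sim1-p$.

\begin{theorem}\label{thm-asymptotics}
There are $c_1,c_2>0$ such that, for $p>p_0$ close to $p_0$,
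\[
 c_1(p-p_0)^2\le K_p-C_p\le c_2(p-p_0)^2 .
\]
As $p\uparrow1$,
\[
 1-C_p\sim(1-p)\,2^{-\frac{2-p}{1-p}} .
\]
\end{theorem}

\begin{proof}
Put $h_0=1/p_0$. We claim that there is a constant $B$ such that
\begin{equation}\label{hp}
 h_0\le h_p\le h_0+6B(p-p_0)\qquad\text{for } p_0<p\le1/2 .
\end{equation}
Let $p_0<p'<p$ and $h'=\max\{h_p,1/p'\}$.
By Proposition \ref{prop-comparison}, $L_1(p',h')=0$.
As $p'>p_0$, this excludes $h'=1/p'$, so $h_p>1/p'$.
Letting $p'\downarrow p_0$, we get the lower bound in \eqref{hp}.

For the upper bound, let $L_n$ and $U_n$ correspond to $(p_0,h_0)$, so that $L_1=0$.
By \eqref{bounds}, we have $[L_n,U_n]\subset[n-2,n+2]$ and $U_n\ge n+1$ for all $n$, and $L_n\ge1/2$ for $n\ge2$.
Hence there is a constant $B$ such that
\[
 \int_{L_n}^{U_n}\Big(\frac ns\Big)^{\sigma}\Big|\log\frac ns\Big|\,ds\le\frac Bn
 \qquad\text{for all } n\ge1,\ p_0\le \sigma\le\frac12 .
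\]
For $s\ge U_n$ we have $(n/s)^p\le(n/(n+1))^{1/3}\le1-\frac1{6n}$.
With $\eta=6B(p-p_0)$, it follows that
\[
 \int_{L_n}^{U_n+\eta}\Big(\frac ns\Big)^pds\le h_0+\frac{B(p-p_0)}{n}+\eta\Big(1-\frac1{6n}\Big)=h_0+\eta .
\]
So $(L_n)$ is a supersolution for $(p,h_0+\eta)$ whose first term vanishes.
Therefore $h_p\le h_0+\eta$, and \eqref{hp} is proved.

By \eqref{hp}, the difference $h_p-1/p$ is comparable to $p-p_0$.
By \eqref{kappa}, the difference $K_p-C_p=\kappa(1/p)-\kappa(h_p)$ is comparable to $(h_p-1/p)^2$.
This proves the first assertion.

Now let $p>1/2$ and $h=h_p$.
Since $\kappa(2)=1/(2q)>1>C_p$, we have $h>2$, and then $qh=\nu^q/C_p>1$.
Put $z_n=L_n/\nu$. By \eqref{bounds},
\[
 z_n\le\frac{2}{e^{1/(nq)}-1},
\]
so $z_2$ and $z_3$ are $O(e^{-1/(3q)})$ as $q\to0$.
By \eqref{Phi2}, $C_p=(1+z_2)^{-q}$.
Since $L_2=T_2(L_3)>0$,
\[
 z_2^q=(1+z_3)^q-2^{-p}(1+z_2)^q=1-2^{-p}+O\big(q\,e^{-1/(3q)}\big).
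\]
Therefore
\[
 z_2\sim(1-2^{-p})^{1/q}=2^{-1/q}(2-2^q)^{1/q}\sim2^{-1-1/q},
\]
and $1-C_p\sim qz_2$ gives the second assertion.
\end{proof}

\appendix
\section{Appendix}

We verify \eqref{numerical}. Let $0.351\le p\le0.352$ and $h=1/p$.
We first sharpen \eqref{bounds} to
\begin{equation}\label{sharp}
 n-\frac h2+\frac{1}{5(n-\frac12)}\ \le\ L_n\ \le\ n-\frac h2+\frac{1}{4(n-\frac12)}\qquad\text{for } n\ge4 .
\end{equation}

\begin{proof}[Proof of \eqref{sharp} and \eqref{numerical}]
For $b\in\{1/5,1/4\}$ and $n\ge4$, put
\[
 x_n=n-\frac h2+\frac{b}{n-\frac12},\qquad \delta=\frac{b}{n^2-\frac14}.
\]
Then $b/n^2\le\delta\le\frac{64}{63}\,b/n^2\le\frac1{63}$.
The interval $[x_n,x_{n+1}+\nu]$ has length $h(1-p\delta)$ and midpoint $n(1+\delta)$. Hence
\[
 I_n(x_n,x_{n+1}+\nu)=h\,\frac{S}{R},
\]
where
\[
 R=\frac{(1+\delta)^p}{1-p\delta},\qquad
 S=\frac1{2t}\int_{-t}^t(1+s)^{-p}ds,\qquad
 t=\frac{h}{2n}\cdot\frac{1-p\delta}{1+\delta}.
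\]
We have $S=1+\sum_{k\ge1}s_kt^{2k}$ with $s_k=p(p+1)\cdots(p+2k-1)/(2k+1)!$.
The coefficients $s_k$ decrease, $s_2/s_1=(p+2)(p+3)/20<0.4$, and $t^2\le h^2/64<0.127$. Thus
\[
 s_1t^2\le S-1\le s_1t^2\Big(1+\frac{0.4\,t^2}{1-t^2}\Big)\le1.06\,s_1t^2 .
\]
Moreover,
\[
 s_1t^2=\frac{p}{n^2}\cdot\frac{h(h+1)}{24}\Big(\frac{1-p\delta}{1+\delta}\Big)^2,\qquad
 0.454<\frac{h(h+1)}{24}<0.457,\qquad
 \frac{61}{63}\le\frac{1-p\delta}{1+\delta}\le1 .
\]
It follows that
\[
 0.42\,\frac p{n^2}<S-1<0.49\,\frac p{n^2}.
\]

If $b=1/4$, then
\[
 R-1\ge\log R\ge p\delta\Big(2-\frac\delta2\Big)>0.49\,\frac p{n^2},
\]
so $S<R$ and $x_n\ge T_n(x_{n+1})$.
Since $T_n$ is nondecreasing and $1$-Lipschitz, we get $(L_n-x_n)_+\le(L_{n+1}-x_{n+1})_+$ for $n\ge4$.
But $L_n-x_n\to0$ by \eqref{bounds}. Hence $L_n\le x_n$ for $n\ge4$.

If $b=1/5$, then
\[
 R-1\le\frac{2p\delta}{1-p\delta}\le\frac25\cdot\frac{64}{62}\cdot\frac{p}{n^2}<0.42\,\frac p{n^2},
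\]
so $S>R$ and $x_n\le T_n(x_{n+1})$.
The same argument, applied to $(x_n-L_n)_+$, gives $x_n\le L_n$ for $n\ge4$. This proves \eqref{sharp}.

The table lists three steps of the recurrence \eqref{forward}, together with the bounds \eqref{sharp} for $L_4$.
All values are rounded to four decimals.
\[
\begin{array}{c|ccc|cc}
 p & \xi_2 & \xi_3 & \xi_4 & 4-\frac h2+\frac2{35} & 4-\frac h2+\frac1{14}\\[3pt] \hline
 0.351 & 0.7291 & 1.6739 & 2.6515 & 2.6326 & 2.6469\\
 0.352 & 0.7236 & 1.6621 & 2.6335 & 2.6367 & 2.6510
\end{array}
\]
Thus $L_4<\xi_4$ for $p=0.351$, and $L_4>\xi_4$ for $p=0.352$.
By \eqref{sign}, this is \eqref{numerical}.
\end{proof}

\end{document}
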